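\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}
\baselineskip=15pt

\title[Partial Frobenius maps and a question of Keel]{On partial Frobenius
maps of smooth projective surfaces and a question of Keel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G17, 14C20, 14J60}

\keywords{Strictly nef line bundle, partial Frobenius map, split tangent
bundle, purity}


\begin{abstract}
Let $X$ be a smooth projective surface in characteristic $p$, and let $f$ be
a bijective endomorphism of $X$ without periodic curves of negative
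self--intersection. Assume that a numerically nontrivial nef line bundle $L$
satisfies $f^*L\equiv\lambda L$ with $\lambda^2\neq\deg f$. We prove that $X$
is purely inseparable over a smooth surface $Y$ whose tangent bundle splits,
and on which $f$ is given at every point by
$(\xi,\eta)\mapsto(\xi^\lambda,\eta^{\deg f/\lambda})$.

Keel asked whether strictly nef line bundles on smooth projective surfaces
over $\Fb$ are ample. We deduce that a line bundle $L$ as above is never a
counterexample if $X$ contains a curve of geometric genus at most one, or if
$Y$ lifts modulo $p^2$. This extends the theorem of Biswas and Subramanian on
${\mathbb P}^1$--bundles. A similar result holds when the endomorphism is
defined only on a finite quotient of $X$, possibly singular. Keel's question
in general is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field $k$
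of characteristic $p>0$. Fix a bijective $k$--morphism $f:X\longrightarrow X$,
and let $d$ be its degree, which is a power of $p$. Let $L$ be a nef line
bundle on $X$, not numerically trivial, such that
\begin{equation}\label{e.eigen}
f^*L\,\equiv\,\lambda L\, ,\qquad \lambda^2\,\neq\, d\, ,
\end{equation}
where $\equiv$ denotes numerical equivalence. Then $L^2=0$, so $L$ is not
ample. The simplest example is a product of two curves over $\Fb$, with $f$
acting by the Frobenius map on one factor and trivially on the other.

Our first result says that, up to a purely inseparable map, this example is
the local model of all others (see Theorem \ref{t.main}):

\begin{theorem}\label{t.1}
Assume that no irreducible curve of negative self--intersection on $X$ is
periodic under $f$. Then there is a finite purely inseparable morphism from
$X$ onto a smooth projective surface $Y$ such that
\begin{enumerate}
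\item $\Omega^1_Y=N_1\oplus N_2$, where $N_1$ and $N_2$ are line bundles of
self--intersection zero and $N_1$ is numerically a rational multiple of $L$;
\item $f$ descends to $Y$, and for suitable regular parameters at any point
of $Y$ and at its image, $f$ is given by
$(\xi,\eta)\longmapsto(\xi^{\lambda},\eta^{d/\lambda})$.
\end{enumerate}
\end{theorem}

The surface $Y$ need not be covered by a product of curves. The partial
Frobenius maps of quaternionic Shimura surfaces at split primes are of the
above form as well. We construct $Y$ first as a normal surface, and the main
point of the theorem is that it has no singular points. This can be compared
with the purity theorem of de Jong and Oort for Newton polygons \cite{JO},
although we do not use that theorem.

Now let $k=\Fb$. A line bundle is \textit{strictly nef} if it has positive
degree on every curve. Mumford found a complex ruled surface carrying a
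strictly nef line bundle that is not ample \cite[page 56, Example 10.6]{Ha}.
Keel asked whether such line bundles exist on smooth projective surfaces over
$\Fb$ \cite[Question 0.9]{Ke}. Totaro constructed nef line bundles on such
surfaces that are not semiample \cite{To}, but these have degree zero on a
curve. Langer proved a vanishing theorem for the first cohomology of strictly
nef line bundles over $\Fb$ \cite{La}; see also \cite{Du}.

An endomorphism is a natural tool in the search for a counterexample, since
its extreme eigenvectors are nef whether or not they have sections. We
obtain the following answer to Keel's question for these line bundles (see
Theorem \ref{t.keel}):

\begin{theorem}\label{t.2}
Let $k=\Fb$, and let $L$ be as in Eq. \eqref{e.eigen}. If $L$ is strictly
nef, then Theorem \ref{t.1} applies, and
\begin{enumerate}
\item every irreducible curve on $X$ has geometric genus at least two;
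\item the canonical bundle of $Y$ is ample, and $c_1(Y)^2=2c_2(Y)$;
\item $Y$ has no lifting to the ring $W_2(k)$ of Witt vectors of length two.
\end{enumerate}
\end{theorem}

In particular, $L$ has degree zero on some curve as soon as $X$ contains one
rational or elliptic curve. For ${\mathbb P}^1$--bundles over a curve, Keel's
question was answered by Biswas and Subramanian \cite{BS}. A counterexample
on a ${\mathbb P}^1$--bundle would satisfy Eq. \eqref{e.eigen} for a suitable
$f$, so their theorem is contained in Theorem \ref{t.2} (Remark \ref{r.bs}).

We emphasize that Theorem \ref{t.2} is only a partial answer to Keel's
question. It says nothing about line bundles that satisfy Eq. \eqref{e.eigen}
for no $f$, and we do not know whether the remaining case described in it
occurs.

In Section \ref{s.2} we construct $Y$, using a tree of purely inseparable
models of $X$, and we split its cotangent sheaf outside a finite set. The
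smoothness of $Y$ is proved in Section \ref{s.3}, and Theorem \ref{t.2} in
Section \ref{s.4}.

Strict nefness is preserved by finite pullback. One could therefore look for
the endomorphism on a singular surface and then pass to a smooth finite
cover, to which the endomorphism need not lift. In Section \ref{s.5} we prove
the following (see Theorem \ref{t.cover}):

\begin{theorem}
Let $Z$ be a normal projective surface over $\Fb$ with a bijective
endomorphism $f$, and let $L$ be a strictly nef line bundle on $Z$ satisfying
Eq. \eqref{e.eigen}. Then a smooth projective surface that is finite over $Z$
contains no rational curve.
\end{theorem}

\section{Splitting outside a finite set}\label{s.2}

All surfaces are irreducible and projective over $k$. The absolute Frobenius
morphism is denoted by $F$. We will also use morphisms that are only
semilinear with respect to an automorphism of $k$. Since $k$ is perfect, this
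has no effect on degrees, lengths, intersection numbers or K\"ahler
differentials.

In this section, $Z$ is a normal $\mathbb Q$--factorial surface, and
$f:Z\longrightarrow Z$ is a bijective $k$--morphism. So $f$ is finite and
purely inseparable; let $d$ be its degree. Fix a nef line bundle
$L\not\equiv0$ on $Z$ satisfying Eq. \eqref{e.eigen}.

\begin{lemma}\label{l.M}
We have $L^2=0$, and there is a nef line bundle $M$ with
$$
M^2\,=\,0\, ,\qquad L\cdot M\,>\,0\, ,\qquad f^*M\,\equiv\,(d/\lambda)M\, .
$$
The eigenvalues of $f^*$ on the orthogonal complement of $L$ and $M$ have
absolute value $\sqrt d$. An irreducible curve $C$ satisfies
$L\cdot C=M\cdot C=0$ if and only if $C$ is periodic and $C^2<0$.
\end{lemma}

\begin{proof}
The map $d^{-1/2}f^*$ is an isometry of $N^1(Z)_{\mathbb R}$, and it has the
positive eigenvalue $\lambda/\sqrt d\neq1$ on $L$. Hence $L^2=0$, and
$d/\lambda$ is an eigenvalue of $f^*$ as well. Let $M$ be an integral
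eigenvector for $d/\lambda$. Then $M^2=0$. By the Hodge index theorem we
have $L\cdot M\neq0$, and we choose the sign of $M$ so that $L\cdot M>0$. The
orthogonal complement of $L$ and $M$ is invariant and negative definite,
which gives the statement on eigenvalues.

Both $f^*$ and its inverse preserve the nef cone. If $H$ is ample, then
$(\lambda/d)^n(f^*)^nH$ converges to a positive multiple of $M$, either for
$n\to+\infty$ or for $n\to-\infty$. Therefore $M$ is nef.

The class $L+M$ is nef and big. So the irreducible curves orthogonal to both
$L$ and $M$ are finite in number and have negative self--intersection, and
$f$ permutes them. Conversely, let $f^n(C)=C$ and $C^2<0$. As $f$ is
bijective, $C$ is an eigenvector of $(f^*)^n$, with eigenvalue $d^{n/2}$
because $C^2\neq0$. Hence $C$ is orthogonal to $L$ and $M$.
\end{proof}

Let $K=k(Z)$, and let $\sigma$ be the automorphism of the perfect closure
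$K^{\rm perf}$ that extends $f^*$. A subfield $E\subset K^{\rm perf}$ will be
called \textit{admissible} if $K^{p^N}\subset E\subset K^{1/p^N}$ for some
$N$. For such a field we have $[E:E^p]=p^2$. Its \textit{model} is the
topological space of $Z$ equipped with the sheaf $\cO_Z^{\rm perf}\cap E$.
This is the normalization in $E$ of a Frobenius twist of $Z$, so it is a
normal $\mathbb Q$--factorial surface. We identify the spaces
$N^1_{\mathbb Q}$ of all models by pullback; this changes intersection
numbers only by positive factors.

The next lemma imitates the construction of the tree of lattices in a
two--dimensional vector space over a local field \cite[Ch. II, \S1]{Se}.

\begin{lemma}\label{l.tree}
There are admissible fields $E_j$, $j\in\mathbb Z$, and integers $m\geq1$ and
$b$, such that for every $j$,
\begin{enumerate}
\item $E_{j+1}$ is a subfield of index $p$ in $E_j$, and
$E_{j+1}\neq E_{j-1}^p$;
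\item the automorphism $\tau(u):=\sigma(u)^{1/p^b}$ of $K^{\rm perf}$ maps
$E_j$ onto $E_{j+m}$;
\item $E_i\not\subset E_j^p$ for all $i\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E'\subset E$ be admissible fields with $[E:E']=p$. The differentials of
the elements of $E'$ span a line in the two--dimensional space $\Omega^1_E$.
This line determines $E'$, since $E'$ is the kernel of
$E\longrightarrow\Omega^1_{E/E'}$.

We first show that (1) implies (3), for finite as well as infinite chains.
The map
$$
\Omega^1_{E_j}\otimes_{E_j}E_{j-1}\,\longrightarrow\,\Omega^1_{E_{j-1}}
$$
has rank one, and its kernel is given by the line of the subfield
$E_{j-1}^p\subset E_j$. By (1), this differs from the line of
$E_{j+1}\subset E_j$, which is the image of the preceding map. So every
composition of these maps is nonzero, which is statement (3).

Consider the graph whose vertices are the admissible fields modulo the
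identification of $E$ with $E^p$. Two vertices are adjacent if they have
representatives $E'\subset E$ of index $p$. This relation is symmetric,
because $E^p$ then has index $p$ in $E'$. The graph is connected, because a
finite purely inseparable extension is a tower of extensions of degree $p$.
Once a representative of one vertex is fixed, a path without backtracking
lifts uniquely to a chain satisfying (1). By (3), such a path of positive
length is not closed. Hence the graph is a tree, and $\sigma$ acts on it.

Suppose that $\sigma^2$ fixes a vertex, say $\sigma^2(E)=E^{p^a}$. Then
$d^2=p^{2a}$, and $u\longmapsto\sigma^2(u)^{1/p^a}$ defines an automorphism of
the model of $E$ which multiplies the class of $L$ by $\lambda^2/d$. A
positive rational eigenvalue of an automorphism of a lattice equals one, so
this contradicts Eq. \eqref{e.eigen}.

Consequently, $\sigma$ fixes no vertex and inverts no edge. It therefore
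translates a bi--infinite path without backtracking by some $m\geq1$
\cite[Ch. I, \S6.4]{Se}. Lift this path to a chain $\{E_j\}$. Then
$\sigma(E_0)=E_m^{p^b}$ for some $b$, and (2) follows from the uniqueness of
the lift.
\end{proof}

Let $Y_j$ be the model of $E_j$, and set $q:=p^m$. The maps $\tau$ and
$u\longmapsto\tau^{-1}(u)^q$ send $E_j$ onto its subfields $E_{j+m}$ and
$E_{j-m}^q$. So they define bijective morphisms of degree $q$
$$
\varphi\, ,\,\psi\,:\,Y_j\,\longrightarrow\,Y_j\, ,\qquad
\varphi\circ\psi\,=\,\psi\circ\varphi\,=\,F^m\, .
$$
On numerical classes we have $\varphi^*=p^{-b}f^*$. Hence
\begin{equation}\label{e.mu}
\varphi^*L\equiv\mu L\, ,\quad \varphi^*M\equiv\mu'M\, ,\quad
\psi^*L\equiv\mu'L\, ,\quad\psi^*M\equiv\mu M\, ,
\end{equation}
with $\mu\mu'=q$ and $\mu\neq\mu'$. The numbers $\mu$ and $\mu'$ are positive
integers, being rational eigenvalues of an endomorphism of a lattice.

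The reversed chain $E'_j:=E_{-j}^{p^j}$ also satisfies (1) and (3) of Lemma
\ref{l.tree}, and passing to it interchanges $\varphi$ and $\psi$. We use
this symmetry to arrange that
$$
\mu\,>\,\mu'\, .
$$
So from now on $f$ corresponds either to $F^b\circ\varphi$ or to
$F^b\circ\psi$. Raising all the fields to the same power of $p$, we also
arrange that $E_0\subset K$. Set $Y:=Y_0$. We have a finite purely inseparable
morphism $Z\longrightarrow Y$.

A nonzero nef class will be called a \textit{fiber class} if it is
proportional to the class of a fiber of a surjective morphism to a curve.
This notion does not depend on the model.

\begin{lemma}\label{l.fiber}
Let $D$ be one of the classes $L$ and $M$.
\begin{enumerate}
\item If $K_{Y_j}\cdot D<0$ for some $j$, then $D$ is a fiber class.
\item If $D$ is a fiber class, then $\mu'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K_{Y_j}\cdot D<0$, the Riemann--Roch theorem on a resolution of $Y_j$
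shows that a multiple of $D$ has a nonzero moving part $D'$. We have
$D\cdot D'=0$ and $(D')^2\geq0$. By the Hodge index theorem, $D'$ is
proportional to $D$ and $(D')^2=0$. So a general pencil in $|D'|$ has no base
point. This proves (1).

For (2), let $\rho:Y\longrightarrow B$ be a morphism onto a smooth curve with
$\rho_*\cO_Y=\cO_B$ and with fibers proportional to $D$. The curves contracted
by $\rho$ are those orthogonal to $D$, and $\varphi$ permutes them. Hence
$\varphi$ induces a morphism $\varphi_B:B\longrightarrow B$, of degree $\mu$
or $\mu'$. It is purely inseparable, because $k(B)$ is algebraically closed in
$E_0$. For the same reason, an element $t\in k(B)\setminus k(B)^p$ has a
nonzero differential in $\Omega^1_{E_0}$.

Assume that $\mu'>1$, so that $1<\deg\varphi_B<q$. The first inequality gives
$d(\varphi^*t)=0$. The second shows that $k(B)$ and $\varphi^*E_0$ generate a
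proper subfield of $E_0$, so the image of $d\varphi$ lies in the line spanned
by $dt$. Thus $\varphi^2$ has zero differential. This contradicts Lemma
\ref{l.tree}(3).
\end{proof}

\begin{proposition}\label{p.split}
Assume that $f$ has no periodic irreducible curve of negative
self--intersection. Then, outside a finite set, $Y$ is smooth and
$\Omega^1_Y=N_1\oplus N_2$, where $N_1$ and $N_2$ are line bundles such that
\begin{enumerate}
\item $d\varphi$ vanishes on $\varphi^*N_1$ and maps $\varphi^*N_2$
isomorphically onto $N_2$;
\item $d\psi$ vanishes on $\psi^*N_2$ and maps $\psi^*N_1$ isomorphically onto
$N_1$.
\end{enumerate}
Moreover, there are rational numbers $c$ and $c'$, both zero if $\mu'>1$, with
\begin{equation}\label{e.c}
N_1\,\equiv\,cL\, ,\qquad N_2\,\equiv\,c'M\, ,\qquad
K_Y\,\equiv\,cL+c'M\, .
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$. On the smooth locus of $Y_j$, let $N_1$ and $N_2$ be the saturated
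rank one subsheaves of $\Omega^1_{Y_j}$ spanned generically by the
differentials of $E_{j-1}^p$ and of $E_{j+1}$ respectively. By Lemma
\ref{l.tree} they are distinct, and at the generic point they are the images
of $d\psi$ and $d\varphi$. Let $R\geq0$ be the zero divisor of
$N_1\otimes N_2\longrightarrow\Omega^2_{Y_j}$. So
$$
K_{Y_j}\,=\,N_1+N_2+R\, .
$$
We will show that $R=0$.

Since $\psi\circ\varphi=F^m$, the map $d\varphi$ vanishes on $\varphi^*N_1$.
Outside a finite set we have $\Omega^1_{Y_j}/N_1\cong N_2(R)$, so $d\varphi$
induces a nonzero map $\varphi^*(N_2(R))\longrightarrow N_2$. The same holds
for $\psi$, with the indices exchanged. Therefore the classes
$$
N_2-\varphi^*N_2-\varphi^*R\qquad\text{and}\qquad N_1-\psi^*N_1-\psi^*R
$$
are effective. For any divisor $\Delta$, Eq. \eqref{e.mu} gives
$\varphi^*\Delta\cdot L=\mu'\Delta\cdot L$ and
$\varphi^*\Delta\cdot M=\mu\Delta\cdot M$. The same formulas hold for $\psi$
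with $\mu$ and $\mu'$ exchanged. Intersecting the two effective classes with
$L$ and $M$, we get
\begin{equation}\label{e.ineq}
\begin{aligned}
(1-\mu')N_2\cdot L&\,\geq\,\mu'R\cdot L\, ,&
(1-\mu)N_1\cdot L&\,\geq\,\mu R\cdot L\, ,\\
(1-\mu)N_2\cdot M&\,\geq\,\mu R\cdot M\, ,&
(1-\mu')N_1\cdot M&\,\geq\,\mu'R\cdot M\, .
\end{aligned}
\end{equation}

If $\mu'=1$, then Eq. \eqref{e.ineq} gives $R\cdot L=R\cdot M=0$. If $\mu'>1$,
it gives $N_i\cdot D\leq-R\cdot D$ for $i=1,2$ and $D=L,M$. Hence
$K_{Y_j}\cdot D\leq-R\cdot D$. But $K_{Y_j}\cdot D\geq0$ by Lemma
\ref{l.fiber}, so again $R\cdot L=R\cdot M=0$. In both cases $R=0$ by Lemma
\ref{l.M}. Thus, on every $Y_j$, we have $\Omega^1=N_1\oplus N_2$ outside a
finite set.

The morphism $Y_j\longrightarrow Y_{j+1}$ is the quotient by a $p$--closed
foliation of rank one. Outside a finite set this foliation is a subbundle of
the tangent bundle, and there the morphism is given in suitable formal
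coordinates by $(x,y)\longmapsto(x^p,y)$ (see \cite{Ek}). So its differential
has constant rank one outside a finite set. The image is the sheaf $N_2$ of
$Y_j$, and the kernel is the pullback of the sheaf $N_1$ of $Y_{j+1}$. Since
$R=0$ on $Y_{j+1}$, the differential maps the pullback of $N_2$
isomorphically onto $N_2$. Composing $m$ consecutive maps we obtain (1).
Statement (2) follows by symmetry.

Now $\varphi^*N_2\equiv N_2$, and $\psi^*N_1\equiv N_1$ implies
$\varphi^*N_1\equiv qN_1$. By Lemma \ref{l.M}, the eigenvalues of $\varphi^*$
other than $\mu$ and $\mu'$ have absolute value $\sqrt q$. This gives the last
assertion.
\end{proof}

\section{Purity for smooth surfaces}\label{s.3}

We keep the notation of Section \ref{s.2} and the assumption of Proposition
\ref{p.split}. The following lemma is the only place where a smooth surface
over $Y$ is needed.

\begin{lemma}\label{l.length}
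Let $\cA$ be a coherent sheaf of commutative $\cO_Y$--algebras which, outside
a finite set, is locally free and locally generated as an algebra by one
element. Let $\theta:Y\longrightarrow Y$ be a finite surjective morphism of
degree greater than one such that the algebras $\theta^*\cA$ and $\cA$ are
isomorphic outside a finite set. Let $h:X\longrightarrow Y$ be a finite
surjective morphism from a smooth surface, and set $\cB:=(h^*\cA)^{**}$. Then
$\Omega^1_{\cB/\cO_X}$ is generated by one element, locally on
${\rm Spec}\,\cB$.
\end{lemma}

\begin{proof}
The sheaf $\cB$ is the direct image of its restriction to the complement of a
finite set, so it is a sheaf of algebras. It is locally free, being reflexive
on a smooth surface. The first Fitting ideal of the $\cB$--module
$\Omega^1_{\cB/\cO_X}$ defines a subscheme of ${\rm Spec}\,\cB$ supported at
the points where this module needs more than one generator. This subscheme is
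finite; let $\ell(h)$ be its length.

We claim that $\ell(h)/\deg h$ is the same for all finite surjective morphisms
$h$ from smooth surfaces to $Y$. Given two of them,
$h_i:X_i\longrightarrow Y$, let $X'$ be the normalization of a
two--dimensional component of $X_1\times_YX_2$. Let $u_i:X'\longrightarrow X_i$
and $h':X'\longrightarrow Y$ be the natural maps, and let $\cB_i$ be the
algebra attached to $h_i$. A normal surface is Cohen--Macaulay and $X_i$ is
smooth, so $u_i$ is flat. Since $u_i^*\cB_i$ is locally free, it coincides
with $((h')^*\cA)^{**}$. Differentials and Fitting ideals commute with base
change. Hence
$$
\deg(u_1)\,\ell(h_1)\,=\,\deg(u_2)\,\ell(h_2)\, ,
$$
which proves the claim.

The algebras attached to $h$ and to $\theta\circ h$ are isomorphic outside a
finite set, hence everywhere. So $\ell(\theta\circ h)=\ell(h)$. On the other
hand, the claim gives $\ell(\theta\circ h)=\deg(\theta)\,\ell(h)$. Therefore
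$\ell(h)=0$.
\end{proof}

\begin{proposition}\label{p.beta}
Let $h:X\longrightarrow Y$ be a finite surjective morphism from a smooth
surface, and let $Q=q^r$ with $r\geq1$. Every closed point of $X$ has a
neighborhood $W$ carrying a regular function $\beta$ and a generator $e$ of
the line bundle $(h^*N_2)^{**}$ with the following property. Locally on the
complement of a finite subset of $W$,
\begin{equation}\label{e.beta}
\beta\,=\,\sum_{i=0}^{Q-1}a_i^Q\,\eta^i\, ,\qquad
e\,=\,\Big(\sum_{i=1}^{Q-1}i\,a_i^Q\,\eta^{i-1}\Big)\otimes d\eta\, ,
\end{equation}
where the $a_i$ are regular functions on $X$, and $\eta$ is a regular function
on $Y$ such that $d\eta$ generates $N_2$. The same statement holds for $N_1$.
\end{proposition}

\begin{proof}
The field $E_{rm}^{1/Q}$ is an extension of $E_0$ of degree $Q$. Let $\cA$ be
the structure sheaf of its model, regarded as an $\cO_Y$--algebra. By
Proposition \ref{p.split}, the image of the differential of $\varphi^r$ is
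$N_2$ outside a finite set. So near any other point of $Y$ there is a regular
function $\eta\in E_{rm}$ such that $d\eta$ generates $N_2$. For any such
$\eta$, the algebra $\cO_Y[v]/(v^Q-\eta)$ is smooth over $k$ and has rank $Q$.
Being normal with the same fraction field as $\cA$, it is equal to $\cA$
there, with $v=\eta^{1/Q}$.

Pullback of functions by $\varphi$ maps $E_{rm}^{1/Q}$ into itself. This gives
an algebra homomorphism $\varphi^*\cA\longrightarrow\cA$ which sends
$\eta^{1/Q}$ to $(\varphi^*\eta)^{1/Q}$. Outside a finite set,
$d(\varphi^*\eta)$ again generates $N_2$, so the homomorphism is an
isomorphism there. Hence Lemma \ref{l.length} applies with $\theta=\varphi$.

The $Q$--th power of a local section of $\cB=(h^*\cA)^{**}$ lies in $\cO_X$.
Indeed, this is true outside a finite set, and $X$ is normal. In particular,
the stalks of $\cB$ are local rings. By Lemma \ref{l.length} and Nakayama's
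lemma, the given point has a neighborhood $W$ with a section $w$ of $\cB$ such
that $dw$ generates $\Omega^1_{\cB/\cO_X}$ over $W$. Set $\beta:=w^Q$.

Outside a finite set, the rule $da\longmapsto d(a^Q)$, for $a\in\cA$, defines
an isomorphism
$$
\Omega^1_{\cB/\cO_X}\otimes_{\cB}\cO_X\,\cong\,h^*N_2\, ,
$$
where $\cB\longrightarrow\cO_X$ is the $Q$--th power map; it sends $dv$ to
$d\eta$. Let $e$ be the image of $dw$. It generates $h^*N_2$ outside a finite
set, so it generates $(h^*N_2)^{**}$ on $W$. Writing $w=\sum a_iv^i$ locally,
we obtain Eq. \eqref{e.beta}.

The statement for $N_1$ is proved in the same way, using the reversed chain
and $\theta=\psi$.
\end{proof}

\begin{theorem}\label{t.main}
Let $Z=X$ be smooth, and assume that $f$ has no periodic irreducible curve of
negative self--intersection. Then $Y$ is smooth, $\mu'=1$, and the conclusions
of Proposition \ref{p.split} hold on the whole of $Y$. The endomorphism $f$
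descends to $Y$. For every closed point $y\in Y$ there are regular parameters
$\xi,\eta$ at $y$ and $\xi',\eta'$ at $f(y)$ such that
$$
f^*\xi'\,=\,\xi^\lambda\, ,\qquad f^*\eta'\,=\,\eta^{d/\lambda}\, .
$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{p.beta} to the homeomorphism $h:X\longrightarrow Y$,
with $Q$ so large that $K^Q\subset E_0^p$. The coefficients $a_i^Q$ in Eq.
\eqref{e.beta} are then $p$--th powers of regular functions on $Y$. Hence
$\beta$ is a regular function on the open subset $h(W)$ of the normal surface
$Y$, and
$$
d\beta\,=\,\Big(\sum_i i\,a_i^Q\,\eta^{i-1}\Big)\,d\eta
$$
generates $N_2$ outside a finite set. After shrinking $W$, we get in the same
way a regular function $\alpha$ on $h(W)$ such that $d\alpha$ generates $N_1$
outside a finite set.

The morphism $(\alpha,\beta):h(W)\longrightarrow{\mathbb A}^2$ is therefore
\'etale outside a finite set. In particular it is quasi--finite and dominant.
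Its source is normal and its target is regular, so it is \'etale everywhere by
the purity of the branch locus \cite[Exp. X, Th\'eor\`eme 3.1]{SGA}. Thus $Y$
is smooth. The line bundles $N_i$, the splitting of $\Omega^1_Y$ and the
isomorphisms of Proposition \ref{p.split} all extend across a finite subset of
a smooth surface.

Suppose that $\mu'>1$. Then $N_1\equiv N_2\equiv0$, so $K_Y\equiv0$ and
$c_2(Y)=0$. By the classification of surfaces, $Y$ is abelian, hyperelliptic
or quasi--hyperelliptic (see \cite{Ba}). On such a surface, every nonzero
rational nef class of square zero is a fiber class. For an abelian surface, it
comes from the quotient by an elliptic curve. In the other cases the Picard
number is two and there are two distinct fibrations. So Lemma \ref{l.fiber}(2)
gives a contradiction. Hence $\mu'=1$ and $\mu=q$.

It follows that $p^b$ is the smaller of the two integers $\lambda$ and
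$d/\lambda$. So $b\geq0$, and $f$ descends to $Y$, where it equals
$F^b\circ\varphi$ or $F^b\circ\psi$.

Let $y'=\varphi(y)$, so that $\psi(y')=y$. Choose $\xi\in{\mathfrak m}_y$ whose
differential spans the fiber of $N_1$ at $y$. Choose
$\eta'\in{\mathfrak m}_{y'}$ whose differential spans the fiber of $N_2$ at
$y'$. Set $\xi':=\psi^*\xi$ and $\eta:=\varphi^*\eta'$. By Proposition
\ref{p.split}, the pairs $(\xi,\eta)$ and $(\xi',\eta')$ are regular
parameters, and
$$
\varphi^*\xi'\,=\,\xi^q\, ,\qquad\varphi^*\eta'\,=\,\eta\, .
$$
This proves the last assertion if $f=F^b\circ\varphi$. The other case is
symmetric.
\end{proof}

\section{Strictly nef line bundles over $\Fb$}\label{s.4}

From now on $k=\Fb$. Two lemmas are needed for the proof of Theorem
\ref{t.keel}. In the first one, $Z$, $f$, $L$ and $M$ are as in Section
\ref{s.2}.

\begin{lemma}\label{l.null}
If $L$ or $M$ is a fiber class, then $L$ is not strictly nef.
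\end{lemma}

\begin{proof}
This is clear for $L$. Let $\rho:Z\longrightarrow B$ be a morphism onto a
smooth curve with $\rho_*\cO_Z=\cO_B$ and with fibers proportional to $M$. As
$B$ is a curve, all but finitely many fibers are integral. Let $\gamma$ be
their arithmetic genus. As in the proof of Lemma \ref{l.fiber}, the map $f$
induces a purely inseparable endomorphism $f_B$ of $B$, of degree $d/\lambda$.

Choose a finite field ${\mathbb F}_s$ over which $Z$, $B$, $\rho$, $f$ and $L$
are defined. Replacing $f$ by an iterate, we may assume that $d/\lambda=s^j$
with $j\geq0$. Let $\Phi$ be the $j$--th power of the $k$--linear Frobenius
endomorphism, both on $Z$ and on $B$. Then $f_B$ is the composition of $\Phi$
with an automorphism of $B$ defined over ${\mathbb F}_s$. This automorphism has
finite order and commutes with $\Phi$. So, replacing $f$ and $\Phi$ by their
$n$--th iterates for a suitable $n$, we may assume that $f_B=\Phi$. Since
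$\lambda/\sqrt d\neq1$, we may also assume that
\begin{equation}\label{e.weil}
\lambda+d/\lambda\,>\,2\gamma\sqrt d\, .
\end{equation}

Take a closed point $t\in B$ such that the fibers over $t$ and $\Phi(t)$ are
integral. The maps $f$ and $\Phi$ induce two morphisms between the
normalizations of these fibers. Intersecting with $L$, we see that their
degrees are $\lambda$ and $d/\lambda$. By the Hodge index theorem on the
product of the two curves, the intersection number of the two graphs is at
least $\lambda+d/\lambda-2\gamma\sqrt d$. This is positive by Eq.
\eqref{e.weil}.

Hence the closed subset of $Z$ on which $f=\Phi$ meets infinitely many fibers,
so it contains an irreducible curve $C$. We have
$$
\lambda\,L\cdot C\,=\,f^*L\cdot C\,=\,\Phi^*L\cdot C\,=\,
(d/\lambda)\,L\cdot C\, ,
$$
and therefore $L\cdot C=0$.
\end{proof}

The second lemma is a form of Langer's vanishing theorem \cite{La}. We include
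the proof for completeness; for the stability argument see also
\cite[Lemma 3.1]{Du}.

\begin{lemma}\label{l.langer}
Let $A$ be a strictly nef line bundle with $A^2=0$ on a smooth projective
surface $S$ over $\Fb$. Then every element of $H^1(S,A^{-1})$ is annihilated
by a power of $F^*$.
\end{lemma}

\begin{proof}
Suppose that this fails. Then there is an extension $V$ of $A$ by $\cO_S$ such
that none of the sequences
$$
0\,\longrightarrow\,\cO_S\,\longrightarrow\,F^{n*}V\,\longrightarrow\,
A^{p^n}\,\longrightarrow\,0
$$
splits. Fix an ample class $H$. We will show that $F^{n*}V$ is slope stable.

Let $J\subset F^{n*}V$ be a saturated line subsheaf such that $D:=2J-p^nA$
satisfies $D\cdot H\geq0$. Then $J\cdot H>0$, so the map
$J\longrightarrow A^{p^n}$ is nonzero. Its zero divisor $G$ is nonzero, because
the sequence does not split. From $c_2(F^{n*}V)=0$ we get $J\cdot G\leq0$.
Hence $D^2=(J+G)^2-4J\cdot G\geq0$. So $D$ lies in the closure of the positive
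cone, and $D\cdot A\geq0$. But $D\cdot A=-2G\cdot A<0$. This contradiction
proves stability.

Set $u_n:=\lfloor p^n/2\rfloor$ and $V_n:=F^{n*}V\otimes A^{-u_n}$. These are
stable vector bundles with $c_2=0$ and with determinant $\cO_S$ or $A$. They are
all defined over one finite field. The moduli scheme of such bundles is of
finite type \cite{Ma}, so it has finitely many points over that field. Hence
$V_n\cong V_{n'}$ for some $n$ and $n'$ with $u_n<u_{n'}$.

Thus $A^{-u_{n'}}$ is a subsheaf of $V_n$, and it admits a nonzero map to
$A^{-u_n}$ or to $A^{p^n-u_n}$. In either case a positive power of $A$ has a
nonzero section. Its zero divisor is nonempty and has degree zero with respect
to $A$. This contradicts the strict nefness of $A$.
\end{proof}

\begin{theorem}\label{t.keel}
Let $X$ be a smooth projective surface over $\Fb$ with a bijective endomorphism
$f$. Let $L$ be a strictly nef line bundle on $X$ satisfying Eq.
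\eqref{e.eigen}. Then Theorem \ref{t.main} applies, and the following
statements hold:
\begin{enumerate}
\item Every irreducible curve on $X$ has geometric genus at least two.
\item The line bundle $K_Y$ is ample, and $c_1(Y)^2=2c_2(Y)$.
\item We have $H^1(Y,N_1^{-j})=0$ for all $j\geq1$, and $Y$ has no lifting to
$W_2(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l.M}, there is no periodic curve of negative self--intersection.
So Theorem \ref{t.main} applies.

We first prove that the numbers $c$ and $c'$ in Eq. \eqref{e.c} are positive.
By Lemma \ref{l.null}, neither $L$ nor $M$ is a fiber class. Hence Lemma
\ref{l.fiber}(1) gives $c,c'\geq0$. If exactly one of them vanishes, then $K_Y$
is nef, numerically nontrivial and of square zero. So $Y$ has Kodaira dimension
one, and $K_Y$ is a fiber class (see \cite{Ba}), which is excluded. If both
vanish, then $L$ is a fiber class, as we saw in the proof of Theorem
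\ref{t.main}. Therefore $c,c'>0$.

It follows that $K_Y$ is ample by the Nakai--Moishezon criterion. Also,
$c_1(Y)^2=2N_1\cdot N_2=2c_2(Y)$. This proves (2).

Purely inseparable maps do not change the geometric genus of a curve. So it
suffices to prove (1) for an irreducible curve $C$ on $Y$, and we may replace
$C$ by any $\psi^n(C)$, $n\geq0$. Assume that the positive integer $N_1\cdot C$
is minimal among these curves. Let $\nu:\widetilde C\longrightarrow Y$ be the
normalization map, and consider the natural homomorphism
\begin{equation}\label{e.nu}
\nu^*N_1\,\longrightarrow\,\Omega^1_{\widetilde C}\, .
\end{equation}
Suppose that it is zero. Since the image of $d\psi$ is $N_1$, the map
$\psi\circ\nu$ then has zero differential. So $C\longrightarrow\psi(C)$ has some
degree $\delta\geq p$, and
$$
N_1\cdot C\,=\,\psi^*N_1\cdot C\,=\,\delta\,N_1\cdot\psi(C)\, .
$$
This contradicts the minimality. Hence the homomorphism in Eq. \eqref{e.nu} is
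nonzero, and $2g(\widetilde C)-2\geq N_1\cdot C>0$. This proves (1).

Since $N_1\cdot M>0=N_2\cdot M$ and $M$ is nef, we have
\begin{equation}\label{e.hom}
{\rm Hom}(N_1^i,\,\Omega^1_Y)\,=\,0\qquad\text{for all }i\geq2\, .
\end{equation}
For any line bundle $A$, the exact sequence
$0\longrightarrow\cO_Y\longrightarrow F_*\cO_Y\longrightarrow F_*\Omega^1_Y$
shows that the kernel of $F^*$ on $H^1(Y,A^{-1})$ is a subquotient of
${\rm Hom}(A^p,\Omega^1_Y)$. So by Eq. \eqref{e.hom}, every power of $F^*$ is
injective on $H^1(Y,N_1^{-j})$ for $j\geq1$. These groups therefore vanish by
Lemma \ref{l.langer}.

Finally, suppose that $Y$ lifts to $W_2(k)$. We use the construction of Deligne
and Illusie \cite[proof of Th\'eor\`eme 2.1]{DI}. The Frobenius morphism has
liftings $F_a$ over the members $U_a$ of an affine open covering of $Y$. The
liftings over $U_a$ form a torsor under
${\rm Hom}(F^*\Omega^1_{U_a},\cO_{U_a})$, so the differences of the $F_a$ define
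a cocycle $h_{ab}:F^*\Omega^1_Y\longrightarrow\cO_Y$. The homomorphisms
$$
\zeta_a\,:=\,p^{-1}dF_a\,:\,F^*\Omega^1_{U_a}\,\longrightarrow\,\Omega^1_{U_a}
$$
have the following two properties, for every local $1$--form $\omega$. First,
$\zeta_a(F^*\omega)$ is closed, and its image under the Cartier operator is
$\omega$. Second,
$\zeta_a(F^*\omega)-\zeta_b(F^*\omega)=d(h_{ab}(F^*\omega))$.

The restriction of $\{h_{ab}\}$ to the direct summand $F^*N_1=N_1^p$ is a
coboundary, because $H^1(Y,N_1^{-p})=0$. After modifying the $F_a$, we may
assume that this restriction is zero. By the second property, the restrictions
of the $\zeta_a$ to $N_1^p$ then patch together to a homomorphism
$N_1^p\longrightarrow\Omega^1_Y$. It is nonzero by the first property. This
contradicts Eq. \eqref{e.hom}, and (3) is proved.
\end{proof}

\begin{remark}\label{r.bs}
{\rm Let $X={\mathbb P}(V)$, where $V$ is a vector bundle of rank two on a curve
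$B$ over $\Fb$. Suppose that $L$ is strictly nef but not ample. Then $V$ is
strongly semistable, and $L$ is proportional to $-K_{X/B}$ (see \cite{Mi},
\cite{BS}). Let $\Phi$ be a $k$--linear Frobenius endomorphism of $B$, of degree
$s$. By the finiteness argument of Lange and Stuhler \cite{LS}, there are
$n<n'$ such that ${\mathbb P}(\Phi^{n*}V)\cong{\mathbb P}(\Phi^{n'*}V)$ over
$B$. Composing a relative Frobenius map with a base change, we get
$$
{\mathbb P}(V)\,\longrightarrow\,{\mathbb P}(\Phi^{n'*}V)\,\cong\,
{\mathbb P}(\Phi^{n*}V)\,\longrightarrow\,{\mathbb P}(V)\, .
$$
This is a bijective endomorphism of degree $s^{n+n'}$, and it multiplies $L$ by
$s^{n'}$. Since $X$ contains rational curves, this contradicts Theorem
\ref{t.keel}(1). In this way we recover the theorem of \cite{BS}.}
\end{remark}

\section{Generalization for finite covers}\label{s.5}

In Lemma \ref{l.length} and Proposition \ref{p.beta}, the endomorphisms of $Y$
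are not required to lift to $X$. This allows us to treat arbitrary smooth finite
covers.

\begin{theorem}\label{t.cover}
Let $Z$ be a normal projective surface over $\Fb$ with a bijective endomorphism
$f$. Let $L$ be a strictly nef line bundle on $Z$ satisfying Eq.
\eqref{e.eigen}. Let $X$ be a smooth projective surface with a finite surjective
morphism to $Z$. Then every irreducible curve on $X$ has positive geometric
genus.
\end{theorem}

\begin{proof}
A normal surface that is the image of a smooth surface under a finite morphism
is $\mathbb Q$--factorial, so Section \ref{s.2} applies to $Z$. The assumption
of Proposition \ref{p.split} holds by Lemma \ref{l.M}. By Lemma
\ref{l.fiber}(1) and Lemma \ref{l.null}, we have $c,c'\geq0$ in Eq.
\eqref{e.c}. So $N_1$ and $N_2$ are nef.

Let $h:X\longrightarrow Y$ be the composite map, and let $C\subset X$ be an
irreducible curve. Let $S$ be the smooth projective curve whose function field
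is the separable closure of $k(h(C))$ in $k(C)$. Then $k(S)=k(C)^{p^j}$ for some
$j\geq0$, and the genus $g$ of $S$ is the geometric genus of $C$.

At the generic point of $h(C)$, the surface $Y$ is smooth, and
$\Omega^1_Y=N_1\oplus N_2$ surjects onto the differentials of $h(C)$. Hence one
of the two summands maps nontrivially to $\Omega^1_{k(S)}$; call it $N$.

Apply Proposition \ref{p.beta} to $N$, with $Q\geq p^{j+1}$. We get an open
covering $\{W_a\}$ of $X$, with functions $\beta_a$ and generators $e_a$ of the
nef line bundle ${\mathcal N}:=(h^*N)^{**}$. Consider those $W_a$ that meet $C$.
Eq. \eqref{e.beta} is valid at the generic point of $C$. There $\eta$ restricts
to an element of $k(S)$ with nonzero differential, and the $a_i^Q$ restrict to
elements of $k(S)^p$. Consequently, $\beta_a|_C$ lies in $k(S)$, and
$$
d(\beta_a|_C)\,=\,\Big(\sum_i i\,a_i^Q\,\eta^{i-1}\Big)\Big|_C\,d(\eta|_C)\,
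\neq\,0
$$
in $\Omega^1_{k(S)}$.

The function $\beta_a|_C$, and hence its differential, is regular on the part of
$S$ corresponding to $W_a\cap C$. Furthermore,
$$
\frac{d(\beta_a|_C)}{d(\beta_{a'}|_C)}\,=\,\frac{e_a}{e_{a'}}\Big|_C\, .
$$
These ratios are therefore the transition functions of a line bundle
${\mathcal N}_0$ on $S$, whose pullback to the normalization of $C$ is the
pullback of $\mathcal N$. The forms $d(\beta_a|_C)$ define a nonzero
homomorphism ${\mathcal N}_0\longrightarrow\Omega^1_S$. We conclude that
$$
2g-2\,\geq\,\deg{\mathcal N}_0\,=\,p^{-j}\,{\mathcal N}\cdot C\,\geq\,0\, ,
$$
so $g\geq1$.
\end{proof}

\begin{thebibliography}{SGA}

\bibitem[Ba]{Ba} L. B\u adescu, \textit{Algebraic surfaces}, Universitext,
Springer--Verlag, New York, 2001.

\bibitem[BS]{BS} I. Biswas and S. Subramanian, On a question of Sean Keel,
\textit{J. Pure Appl. Algebra} \textbf{215} (2011), 2600--2602.

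\bibitem[DI]{DI} P. Deligne and L. Illusie, Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham, \textit{Invent. Math.} \textbf{89}
(1987), 247--270.

\bibitem[Du]{Du} X. Du, Negative powers of nef line bundles and threefold
abundance, preprint, arXiv:2612.03310.

\bibitem[Ek]{Ek} T. Ekedahl, Foliations and inseparable morphisms, in:
\textit{Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. \textbf{46},
Part 2, Amer. Math. Soc., 1987, 139--149.

\bibitem[Ha]{Ha} R. Hartshorne, \textit{Ample subvarieties of algebraic
varieties}, Lecture Notes in Math. \textbf{156}, Springer--Verlag, 1970.

\bibitem[JO]{JO} A. J. de Jong and F. Oort, Purity of the stratification by
Newton polygons, \textit{J. Amer. Math. Soc.} \textbf{13} (2000), 209--241.

\bibitem[Ke]{Ke} S. Keel, Polarized pushouts over finite fields, \textit{Comm.
Algebra} \textbf{31} (2003), 3955--3982.

\bibitem[La]{La} A. Langer, Nef line bundles over finite fields, preprint,
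arXiv:1111.6259.

\bibitem[LS]{LS} H. Lange and U. Stuhler, Vektorb\"undel auf Kurven und
Darstellungen der algebraischen Fundamentalgruppe, \textit{Math. Z.}
\textbf{156} (1977), 73--83.

\bibitem[Ma]{Ma} M. Maruyama, Stable vector bundles on an algebraic surface,
\textit{Nagoya Math. J.} \textbf{58} (1975), 25--68.

\bibitem[Mi]{Mi} Y. Miyaoka, The Chern classes and Kodaira dimension of a
minimal variety, in: \textit{Algebraic geometry, Sendai 1985}, Adv. Stud. Pure
Math. \textbf{10}, North--Holland, 1987, 449--476.

\bibitem[Se]{Se} J.-P. Serre, \textit{Trees}, Springer--Verlag, 1980.

\bibitem[SGA]{SGA} A. Grothendieck, \textit{Rev\^etements \'etales et groupe
fondamental} (SGA 1), Lecture Notes in Math. \textbf{224}, Springer--Verlag,
1971.

\bibitem[To]{To} B. Totaro, Moving codimension--one subvarieties over finite
fields, \textit{Amer. J. Math.} \textbf{131} (2009), 1815--1833.

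\end{thebibliography}

\end{document}
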